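\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\ko}{\mathsf k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Smoothness and projective structures of Douady spaces\\ of compact complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Douady space of a complex space is shown to be smooth at every compact
hypersurface $X$ with $H^1(X,\cO_X)=0$, and to carry there a canonical
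projective structure with totally geodesic incidence subspaces if
$H^0(X,\cO_X)=\C$. This removes from the theorem of Merkulov and Pedersen the
hypothesis $H^1(X,N)=0$ on the normal bundle, together with all smoothness
hypotheses. The remaining condition on $X$ is the best possible. We also extend
the theorem to every codimension, and find local equations for the Douady space
at an arbitrary compact hypersurface.
\end{abstract}

\sloppy

\paragraph{1. Projective connections.}
A projective structure on a complex manifold $M$ is given by local holomorphic
torsion-free affine connections whose Christoffel symbols
$\Gamma^\gamma_{\alpha\beta}$ differ on overlaps by terms
\begin{equation}\label{proj}
\xi_\alpha\,\delta^\gamma_\beta+\xi_\beta\,\delta^\gamma_\alpha ,
\end{equation}
where $\xi_\alpha\,dt^\alpha$ is a 1-form. Such terms change only the
parametrization of geodesics. A submanifold is {\em totally geodesic} if every
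geodesic tangent to it at a point stays in it near that point.

We shall construct connections on spaces which are not yet known to be
manifolds. Let $M$ be a complex space, possibly non-reduced, and let $J$ be the
ideal of the diagonal in $M\times M$. We regard $J/J^3$ and $J/J^2=\Omega^1_M$
as $\cO_M$-modules through the first projection, and consider $\cO_M$-linear
splittings
$$
\rho:\Omega^1_M\longrightarrow J/J^3
$$
of the natural surjection. Let $t^\alpha$ be the coordinates of a local
embedding of $M$, and let $(t,t+u)$ be the corresponding coordinates on
$M\times M$. Then
\begin{equation}\label{rho}
\rho(dt^\gamma)=u^\gamma+\tfrac12\,\Gamma^\gamma_{\alpha\beta}(t)\,u^\alpha u^\beta ,
\qquad \Gamma^\gamma_{\alpha\beta}=\Gamma^\gamma_{\beta\alpha}.
\end{equation}
On a manifold, $\rho$ is the same thing as a torsion-free affine connection
with Christoffel symbols $\Gamma^\gamma_{\alpha\beta}$. The right side of
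(\ref{rho}) is the 2-jet of the inverse of its exponential map.

\begin{lemma}\label{lem}
A complex space which admits a splitting $\rho$ is a manifold.
\end{lemma}
{\em Proof}. Write a local ring of $M$ as $\C\{t\}/\fa$, where $\fa$ lies in
the square of the maximal ideal. Suppose that $\fa\neq0$. Let $d\ge2$ be the
least order of a non-zero element of $\fa$, and choose $\phi\in\fa$ with
non-zero homogeneous part $\phi_d$ of degree $d$. Since $d\phi=0$ in
$\Omega^1_M$, the series
$$
\p_\gamma\phi(t)\left(u^\gamma+\tfrac12\,\Gamma^\gamma_{\alpha\beta}(t)\,u^\alpha u^\beta\right)
$$
lies in the ideal of $\C\{t,u\}$ generated by $\fa(t)$, $\fa(t+u)$ and $(u)^3$.
The terms of total degree $d$ in $(t,u)$ give
$$
u^\gamma\p_\gamma\phi_d(t)\equiv\chi(t)+\psi(t+u)\pmod{(u)^3}
$$
for some forms $\chi,\psi$ of degree $d$. The part quadratic in $u$ shows that
all second derivatives of $\psi$ vanish, so $\psi=0$. The part linear in $u$
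then gives $\phi_d=0$, a contradiction. \,$\Box$

\paragraph{2. Moduli spaces of compact complex subspaces.}
Let $Y$ be any complex space. A subspace $X\subset Y$ is a {\em local complete
intersection of codimension $r$} if its ideal is locally generated by a regular
sequence of length $r$. Its normal sheaf $N$ is then a vector bundle of rank
$r$. For $r=1$ we call $X$ a {\em hypersurface}. Thus a hypersurface is an
effective Cartier divisor, and may be singular, reducible or non-reduced.

Suppose that $X$ is compact, and let $t_0$ be the corresponding point of the
Douady space of $Y$ \cite{Douady}. We denote by $M$ a small Stein neighbourhood
of $t_0$, and by $F\subset Y\times M$ the universal family, with projections
$$
Y\stackrel{\mu}{\longleftarrow}F\stackrel{\nu}{\longrightarrow}M .
$$
The map $\nu$ is proper and flat, and every proper flat deformation of $X$ in
$Y$ is locally induced from $F$ by a unique map to $M$. We write $X_t$ for the
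fibres and $N_t$ for their normal bundles. For a closed complex subspace
$Z\subset Y$ put
$$
P_Z=\{t\in M\mid Z\subset X_t\}.
$$
For a point $y$ this gives $P_y=\nu(\mu^{-1}(y))$. We need three standard
facts.

(A) {\em Local equations.} Functions on $Y\times S$ which restrict to a regular
sequence on a fibre form, locally, a regular sequence and define a subspace
flat over $S$. Conversely, a flat deformation of $X$ is locally defined by
lifts of the equations of $X$ (see \cite[\S22]{Matsumura}). We may therefore
cover $F$ by finitely many sets $W_i\times M$, with $W_i\subset Y$ Stein, on
which the ideal $I$ of $F$ is generated by a column $f_i(y,t)$ of $r$
functions. The sheaf $I/I^2=N_F^*$ is locally free, and $I^2/I^3=S^2N_F^*$. On
overlaps we choose matrices $g_{ij}$ with
\begin{equation}\label{trans}
f_i=g_{ij}f_j .
\end{equation}
Their restrictions to $F$ are the transition matrices of $N_F$.

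(B) {\em The Kodaira map.} For a function $h$ on $Y\times M$, let
$d_th\in\nu^*\Omega^1_M$ be its differential along $M$, restricted to $F$. The
columns $d_tf_i$ form a section $\ko$ of $N_F\otimes\nu^*\Omega^1_M$. For every
coherent sheaf $\cG$ on $M$ the map
\begin{equation}\label{kod}
\Hom(\Omega^1_M,\cG)\longrightarrow H^0(F,N_F\otimes\nu^*\cG),\qquad
\lambda\longmapsto\lambda(\ko),
\end{equation}
is bijective. Indeed, the left side parametrizes the maps
$(M,\cO_M\oplus\cG)\to M$ extending the identity, where $\cG^2=0$. The right
side parametrizes the flat extensions of $F$ over $(M,\cO_M\oplus\cG)$, and the
two sets agree by universality. In particular there are isomorphisms
$\ko_t:T_tM\to H^0(X_t,N_t)$, where $T_tM$ is the Zariski tangent space.

(C) {\em Direct images} \cite[Ch.~III]{BS}. Let $E$ be a vector bundle on the
total space of a proper flat map $\nu:F\to M$ with fibre $X$ over $t_0$. Near
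$t_0$ there is a complex $K^\bullet$ with $K^p=H^p(X,E|_X)\otimes\cO_M$, whose
differentials vanish at $t_0$, such that
$$
R^p\nu_*(E\otimes\nu^*\cG)=H^p(K^\bullet\otimes\cG)
$$
for all coherent $\cG$, compatibly with arbitrary base change. Hence, for small
Stein $M$,
\begin{equation}\label{van}
H^p(X,E|_X)=0\quad\Longrightarrow\quad H^p(F,E\otimes\nu^*\cG)=0 .
\end{equation}
If $H^1(X,E|_X)=0$, then $\nu_*E=K^0$ is free and all sections of $E|_X$ extend
to $F$.

\paragraph{3. The main theorem.}
Merkulov and Pedersen \cite{MP} considered a smooth compact hypersurface in a
manifold, with
$$
H^1(X,N)=0\quad\mbox{and}\quad H^1(X,\cO_X)=0 .
$$
The first condition makes $M$ a manifold, by Kodaira's theorem \cite{Kodaira}.
From the second they obtained a projective structure for which the smooth parts
of the $P_y$ are totally geodesic. They noted that their construction applies
to any complete family with smooth base. Merkulov \cite[Theorem~3]{Merkulov}
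found connections on such families in higher codimension, when
$H^1(X_t,N_t\otimes N_t^*)=0$ and the $N_t$ are restrictions of one vector
bundle on $Y$. In these results the smoothness of $M$ is an input. Besides
Kodaira's theorem, its classical source is semiregularity \cite{KS,Bloch},
which is a condition on a compact ambient manifold.

Here the order is reversed. We split the cocycle of \cite{MP} on the Douady
space itself, and the resulting connection forces that space to be smooth. At
second order this is foreshadowed by the formula of Mukai and Nasu for the
primary obstruction of a smooth hypersurface, which is a cup product with a
class in $H^1(X,\cO_X)$ (see \cite{MN} and \cite[\S2.3]{Nasu}).

\begin{theorem}\label{th1}
Let $X$ be a compact hypersurface in a complex space $Y$, and suppose that
$H^1(X,\cO_X)=0$. Then a small neighbourhood $M$ of $t_0$ in the Douady space
is a manifold of dimension $h^0(X,N)$. It carries a torsion-free affine
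connection with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $t\in M$ and all small $v\in T_tM$, the complex space
$X_t\cap X_{\exp_t v}$ is the zero space of the section $\ko_t(v)$ of $N_t$.
\item[\rm(ii)] For every closed complex subspace $Z\subset Y$, the set $P_Z$ is
a closed totally geodesic submanifold of $M$, with tangent spaces
$\{v\in T_tM\mid \ko_t(v)|_Z=0\}$. The fibres of $\mu$ are smooth as complex
spaces.
\end{enumerate}
If $H^0(X,\cO_X)=\C$, the projective structure defined by this connection is
canonical.
\end{theorem}

This is the case $r=1$ of the following statement.

\begin{theorem}\label{th2}
Let $X\subset Y$ be a compact local complete intersection of codimension $r$.
Suppose that, for some decomposition $N=\bigoplus_aN_a$, possibly with only one
summand,
\begin{equation}\label{hyp}
H^1(X,N\otimes N^*)=0,\qquad H^2(X,N_a\otimes\Lambda^2N_a^*)=0\ \mbox{ for all }a .
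\end{equation}
Then $M$ is a manifold of dimension $h^0(X,N)$ and carries a torsion-free
affine connection with properties {\rm(i)} and {\rm(ii)}. If moreover
$H^0(X,N\otimes N^*)=\C$ and $H^1(X,N\otimes\Lambda^2N^*)=0$, the associated
projective structure is canonical.
\end{theorem}

The second condition in (\ref{hyp}) is empty when $N$ is a sum of line bundles.
In general it cannot be omitted, as we show in Section~5.

\medskip\noindent
{\em Proof}. We shrink $M$ whenever convenient, and compute cohomology on $F$
with the Stein covering given by the $W_i$.

\smallskip
{\em Step 1. Choice of transition matrices.} We first arrange that, in addition
to (\ref{trans}),
\begin{equation}\label{cocycle}
g_{ij}g_{jk}\equiv g_{ik}\pmod{I^2}.
\end{equation}
For $r=1$ this is automatic, because $f_k$ is not a zero divisor.

In general, the matrices $c_{ijk}=g_{ij}g_{jk}-g_{ik}$ annihilate $f_k$. So
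their entries lie in $I$, and modulo $I^2$ they form a cochain $c$ with values
in
$$
\End N_F\otimes I/I^2=N_F\otimes N_F^*\otimes N_F^* .
$$
Expanding $g_{ij}g_{jk}g_{kl}$ in two ways shows that $c$ is a cocycle. Its
class $\beta$ is the obstruction to extending $N_F$ to the first infinitesimal
neighbourhood of $F$, which was studied by Arinkin and C\u ald\u araru
\cite{AC}. It can be computed from any matrices extending the $g_{ij}|_F$,
since a change of extensions changes $c$ by a coboundary. The relation
$c_{ijk}f_k=0$, read in $I^2/I^3=S^2N_F^*$, says that $c$ is skew in the last
two factors.

We claim that $\beta=0$. The endomorphism of $N$ which multiplies $N_a$ by the
integer $a$ extends to $N_F$, by (C). The spectral projectors of the extension
give a decomposition $N_F=\bigoplus N_{F,a}$ which extends that of $N$. We may
take the $f_i$ adapted to it. Computing $\beta$ with block diagonal extensions
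of the $g_{ij}|_F$, we see that its component in
$$
H^2(F,N_{F,a}\otimes N_{F,b}^*\otimes N_{F,e}^*)
$$
vanishes unless $b=a$. By skew symmetry it also vanishes unless $e=a$. Thus
$\beta$ lies in $\bigoplus_aH^2(F,N_{F,a}\otimes\Lambda^2N_{F,a}^*)$, which is
zero by (\ref{van}).

Since $\Lambda^2N_F^*$ is a direct summand of $N_F^*\otimes N_F^*$, we have
$c=\delta b$ for a cochain $b$ with values in $N_F\otimes\Lambda^2N_F^*$.
Extend its components to skew bilinear maps
$b_{ij}:\cO^r\times\cO^r\to\cO^r$ on $(W_i\cap W_j)\times M$, and replace
$g_{ij}$ by $g_{ij}-b_{ij}(\,\cdot\,,f_j)$. This preserves (\ref{trans}),
because $b_{ij}(f_j,f_j)=0$, and it achieves (\ref{cocycle}).

\smallskip
{\em Step 2. The connection and the smoothness of $M$.} For a function $h(y,t)$
on $Y\times M$, let $h'$ be the function $h(y,t')$ on
$F\times M=\{(y,t,t')\mid y\in X_t\}$, taken modulo $J^3$. Then $h\mapsto h'$
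is a ring homomorphism to $\cO_F\oplus\nu^*(J/J^3)$, and
$$
h'\equiv h|_F+d_th\pmod{J^2}.
$$
In particular $f_i'$ has entries in $\nu^*(J/J^3)$ and lifts $d_tf_i$.

Put $\tau_{ij}=d_tg_{ij}$. Since $d_t$ kills $I^2$, equation (\ref{cocycle})
gives $\tau_{ik}=\tau_{ij}g_{jk}+g_{ij}\tau_{jk}$ on $F$. So $\tau$ is a
1-cocycle with values in $\End N_F\otimes\nu^*\Omega^1_M$. By (\ref{hyp}) and
(\ref{van}) there are matrices $\theta_i$ with entries in $\nu^*\Omega^1_M$
such that $\tau_{ij}=g_{ij}\theta_j-\theta_ig_{ij}$. Equivalently,
\begin{equation}\label{theta}
(1+\theta_i)\,g_{ij}'\equiv g_{ij}\,(1+\theta_j)\pmod{J^2},
\end{equation}
where unprimed matrices are restricted to $F$. Apply both sides to $f_j'$. Its
entries lie in $J$, so the result is an equality modulo $J^3$. As
$g_{ij}'f_j'=f_i'$, it says that the columns
$$
\Phi_i=(1+\theta_i)f_i'
$$
satisfy $\Phi_i=g_{ij}\Phi_j$. They therefore define a section $\Phi$ of
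$N_F\otimes\nu^*(J/J^3)$ which lifts $\ko$.

By (\ref{kod}) with $\cG=J/J^3$, there is a unique homomorphism
$\rho:\Omega^1_M\to J/J^3$ with $\Phi=\rho(\ko)$. The composite of $\rho$ with
$J/J^3\to\Omega^1_M$ fixes $\ko$. Hence it is the identity, by (\ref{kod}) with
$\cG=\Omega^1_M$. Lemma~\ref{lem} now shows that $M$ is a manifold. Its
dimension is $\dim T_{t_0}M=h^0(X,N)$, and $\rho$ is a torsion-free connection
on it.

Choose coordinates on $M$ and write $\theta_i=\theta_{i\alpha}\,dt^\alpha$. By
(\ref{rho}), the terms of $\Phi=\rho(\ko)$ which are quadratic in $u$ read
\begin{equation}\label{hess}
\p_\alpha\p_\beta f_i+\theta_{i\alpha}\,\p_\beta f_i+\theta_{i\beta}\,\p_\alpha f_i
=\Gamma^\gamma_{\alpha\beta}\,\p_\gamma f_i\qquad\mbox{on }F .
\end{equation}
For a smooth hypersurface with equations $f_i=w_i-\phi_i(z_i,t)$, this is the
equation which defines the connection in \cite{MP}.

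\smallskip
{\em Step 3. Geodesics.} Extend the $\theta_{i\alpha}$ to $W_i\times M$. By
(\ref{hess}) there are matrices $Q_{i\alpha\beta}$ on $W_i\times M$ such that
$$
\p_\alpha\p_\beta f_i-\Gamma^\gamma_{\alpha\beta}\,\p_\gamma f_i
=-\theta_{i\alpha}\,\p_\beta f_i-\theta_{i\beta}\,\p_\alpha f_i+Q_{i\alpha\beta}f_i .
$$
Fix $t\in M$, let $v$ range over a small ball $U\subset T_tM$, and put
$t(s)=\exp_t(sv)$. The geodesic equation shows that $h(s)=f_i(y,t(s))$
satisfies
$$
\ddot h=-2\,\dot t^\alpha\,\theta_{i\alpha}\,\dot h
+\dot t^\alpha\dot t^\beta\,Q_{i\alpha\beta}\,h .
$$
This is a linear differential equation. Its coefficients depend
holomorphically on $(y,v)\in W_i\times U$ and vanish for $v=0$. Hence
$h(1)=A_i\,h(0)+C_i\,\dot h(0)$, where $A_i(y,v)$ and $C_i(y,v)$ are
holomorphic matrices, equal to the identity for $v=0$. On $X_t$ we have
$h(0)=0$, and $\dot h(0)$ is the local expression $\ko_t(v)_i$ of $\ko_t(v)$.
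Thus
\begin{equation}\label{normal}
f_i(y,\exp_tv)=C_i(y,v)\,\ko_t(v)_i\qquad\mbox{on }(X_t\cap W_i)\times U .
\end{equation}
Since $X_t$ is compact, we can shrink $U$ so that each point of $X_t\times U$
lies in a chart whose matrix $C_i$ is invertible there. This proves (i).

The set $P_Z$ is closed, since the ideal of $Z$ is closed under locally uniform
convergence. If $t\in P_Z$, then by (i) we have $Z\subset X_{\exp_tv}$ if and
only if $\ko_t(v)|_Z=0$. So near each of its points $P_Z$ is the image under
the exponential map of the linear subspace described in (ii). It is therefore a
totally geodesic submanifold. For $y\in X_t$, equation (\ref{normal}) shows
that the ideal of $\mu^{-1}(y)$ is generated by linear functions of $v$. This
proves (ii).

\smallskip
{\em Step 4. Independence of the choices.} Assume the last two hypotheses of
the theorem. Refining the covering changes nothing. If $\lambda_i$ are matrices
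invertible along $F$, the substitution
$$
f_i\mapsto\lambda_if_i,\qquad g_{ij}\mapsto\lambda_ig_{ij}\lambda_j^{-1},\qquad
1+\theta_i\mapsto\lambda_i(1+\theta_i)(\lambda_i')^{-1}
$$
preserves (\ref{trans}), (\ref{cocycle}) and (\ref{theta}). It replaces
$\Phi_i$ by $\lambda_i\Phi_i$, which represents the same section $\Phi$. So we
may keep the $f_i$ fixed.

Let $g_{ij}$ and $\tilde g_{ij}$ both satisfy (\ref{trans}) and
(\ref{cocycle}). As in Step~1, their difference modulo $I^2$ is a 1-cocycle
with values in $N_F\otimes\Lambda^2N_F^*$, and by (\ref{van}) it is a
coboundary. Therefore
$$
\tilde g_{ij}\equiv\lambda_ig_{ij}\lambda_j^{-1}\pmod{I^2},\qquad
\lambda_i=1+a_i(\,\cdot\,,f_i),
$$
with $a_i$ skew. These $\lambda_i$ fix the $f_i$, and (\ref{theta}) involves
the $g_{ij}$ only modulo $I^2$. So we may keep the $g_{ij}$ fixed as well.

The $\theta_i$ are now determined up to a section of
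$\End N_F\otimes\nu^*\Omega^1_M$. By (C), the identity generates
$\nu_*\End N_F$. Such a section is therefore a 1-form $\xi$ on $M$, and by
(\ref{hess}) it changes $\Gamma$ by (\ref{proj}). \,$\Box$

\medskip
The hypotheses of Theorem~\ref{th1} are open in $t$, by (A) and (C). By Step~4
the local structures agree on overlaps, and we obtain a global statement.

\begin{corollary}\label{cor3}
In the Douady space of any complex space $Y$, the hypersurfaces $X_t$ with
$H^0(X_t,\cO_{X_t})=\C$ and $H^1(X_t,\cO_{X_t})=0$ form an open subset which is
a manifold. It carries a canonical projective structure for which every $P_Z$
is a totally geodesic submanifold.
\end{corollary}

Suppose that the hypersurface $X_t$ is reduced and irreducible. Let
$v\neq0$, and let $Z$ be the zero space of $\ko_t(v)$. A section of $N_t$ which
vanishes on $Z$ is a constant multiple of $\ko_t(v)$. Hence $P_Z$ is, near $t$,
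the geodesic in the direction $v$. At such points the projective structure is
thus the only one with property (ii). For smooth hypersurfaces, this
description of geodesics by a fixed intersection appears in \cite{MP}.

\paragraph{4. Hypersurfaces without vanishing conditions.}
Now let $X\subset Y$ be an arbitrary compact hypersurface. For projective $Y$,
the space of divisors is classically studied through its map to the Picard
scheme of $Y$ \cite{Mumford,Kleiman}. We show that line bundles on $X$ suffice,
so that $Y$ may be merely a neighbourhood of $X$.

Put $V=H^0(X,N)$ and $H=H^1(X,\cO_X)$, and let $H_Y\subset H$ be the image of
$H^1(Y,\cO_Y)$. Let $n_{ij}=g_{ij}(\,\cdot\,,t_0)|_X$, and choose cocycles
$c_{ij}(\xi)$ which represent $\xi\in H$ and depend linearly on it. The
functions $n_{ij}\exp c_{ij}(\xi)$ define a line bundle $\cL$ on $X\times H$,
that is, a family of line bundles $\cL_\xi$ on $X$ with $\cL_0=N$. The first
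differential of the complex (C) for $\cL$ is a holomorphic family of linear
maps
$$
B(\xi):V\longrightarrow H^1(X,N),\qquad B(0)=0 .
$$
For every germ $\xi:(S,s_0)\to(H,0)$ we have, naturally in $S$,
\begin{equation}\label{sections}
H^0(X\times S,\xi^*\cL)=\{\sigma\in V\otimes\cO_S\mid B(\xi)\,\sigma=0\}.
\end{equation}
The family $B$ is constructed from $X$ and $N$ alone.

\begin{theorem}\label{th4}
For every compact hypersurface $X$ in a complex space $Y$ there is a
holomorphic germ $\kappa:(V,0)\to(H_Y,0)$ such that the germ of the Douady
space at $X$ is isomorphic, as a complex space, to
$$
\{\sigma\in V\mid B(\kappa(\sigma))\,\sigma=0\}.
$$
Consequently
\begin{equation}\label{bound}
\dim_{t_0}M\ \ge\ h^0(X,N)-\dim H_Y\ \ge\ h^0(X,N)-h^1(X,\cO_X).
\end{equation}
If $h^0(X,\cL_\xi)$ is constant for small $\xi\in H_Y$, then $M$ is smooth at
$t_0$.
\end{theorem}

The last assertion contains Kodaira's criterion $H^1(X,N)=0$ for hypersurfaces,
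the classical case $H^1(Y,\cO_Y)=0$, and the smoothness part of
Theorem~\ref{th1}.

\medskip\noindent
{\em Proof}. After shrinking the $W_i$ and $M$, the functions $g_{ij}/n_{ij}$
on $X\times M$ are close to $1$. Their logarithms form a cocycle, with class
$$
\xi\in H^1(X\times M,\cO)=H\otimes\cO(M).
$$
We regard $\xi$ as a map $M\to H$ with $\xi(t_0)=0$. On $X\times M$ we have
$\log(g_{ij}/n_{ij})=c_{ij}(\xi)+\eta_j-\eta_i$ for some functions $\eta_i$.
Extend $\eta_i$ to $W_i\times M$ and replace $f_i$ by $e^{\eta_i}f_i$. Then
$$
g_{ij}|_{X\times M}=n_{ij}\exp c_{ij}(\xi).
$$

The map $\xi$ takes values in $H_Y$. Indeed, over an Artinian subspace
$S\subset M$ at $t_0$, we can add to the covering the set $Y\setminus X$, with
local equation $1$. The logarithms of $g_{ij}/g_{ij}(\,\cdot\,,t_0)$ then form
a cocycle on all of $Y\times S$, and its class restricts to $\xi|_S$. Thus the
composite of $\xi$ with $H\to H/H_Y$ vanishes on every such $S$. By Krull's
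intersection theorem its germ is zero.

The functions $f_i|_{X\times M}$ form a section of $\xi^*\cL$ which vanishes
over $t_0$. By (\ref{sections}) it corresponds to a map $\sigma:M\to V$ with
$\sigma(t_0)=0$ and $B(\xi)\sigma=0$. On the first order thickening of $t_0$ in
a direction $v\ne0$, this section is $\epsilon\,\ko_{t_0}(v)\neq0$. So
$d\sigma$ is injective at $t_0$, and hence bijective. We use $\sigma$ to
identify $M$ with a subspace of a neighbourhood of $0$ in $V$. Its ideal $\fa$
lies in $\fm^2$, where $\fm$ is the ideal of $0$.

Extend $\xi$ to a germ $\kappa:V\to H_Y$, and let $\fb$ be the ideal generated
by the components of $B(\kappa(\sigma))\sigma$. Then $\fb\subset\fa$, and we
must prove equality. Let $S\supset M$ be the subspace defined by
$\fb+\fm\fa$. The ideal $\fn=\fa/(\fb+\fm\fa)$ of $M$ in $S$ is finite
dimensional and is killed by $\fm$. By Nakayama's lemma it is enough to prove
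that $\fn=0$.

We extend the family $F$ over $S$. Put $G_{ij}=n_{ij}\exp c_{ij}(\kappa)$ on
$X\times S$. Since $B(\kappa(\sigma))\sigma=0$ on $S$, equation
(\ref{sections}) gives functions $\psi_i$ on $(X\cap W_i)\times S$ which
satisfy $\psi_i=G_{ij}\psi_j$ and agree with $f_i$ on $X\times M$. The
subspaces $Y\times M$ and $X\times S$ of $Y\times S$ intersect in $X\times M$.
So there are functions $\tilde f_i$ on $W_i\times S$ and $\tilde g_{ij}$ on
$(W_i\cap W_j)\times S$ which restrict to $f_i,g_{ij}$ on the first subspace
and to $\psi_i,G_{ij}$ on the second.

The difference $\tilde f_i-\tilde g_{ij}\tilde f_j$ vanishes on $Y\times M$, so
it is a section of $\cO_Y\otimes_\C\fn$. It also vanishes on $X\times S$, so it
is a section of
$$
I_X\otimes_\C\fn=\tilde f_j\cdot(\cO_Y\otimes_\C\fn),
$$
where $I_X$ is the ideal of $X$. Thus $\tilde f_i$ is a multiple of
$\tilde f_j$ by a unit. The $\tilde f_i$ therefore define a subspace of
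$Y\times S$ which extends $F$. It is proper over $S$, and flat by (A).

Universality now gives a map $S\to M$ which is the identity on $M$. Since
$\fa\subset\fm^2$, this map is bijective on tangent spaces at $0$, so the
induced homomorphism $\cO_{M,0}\to\cO_{S,0}$ is surjective. It is also a
section of the quotient map $\cO_{S,0}\to\cO_{M,0}$. Hence $\fn=0$.

Finally, $B(0)=0$ implies that $M$ contains $\kappa^{-1}(0)$, which is defined
in $V$ by $\dim H_Y$ equations. This gives (\ref{bound}). If $h^0(X,\cL_\xi)$
is constant on $H_Y$ near $0$, then $B$ vanishes there, and $M$ is open in $V$.
\,$\Box$

\paragraph{5. Applications and examples.}
Let $X$ be a K3 surface with an elliptic pencil $|C|$, and let $N=\cO_X(kC)$
with $k\ge2$. Then $h^0(X,N)=k+1$ and $h^1(X,N)=k-1$, so the theorem of
\cite{MP} does not apply. By Theorem~\ref{th1}, in every threefold containing
$X$ with this normal bundle, the deformations of $X$ form a $(k+1)$-dimensional
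manifold with a canonical projective structure.

Singular hypersurfaces occur at the boundary of the familiar moduli spaces. A
reduced flat limit of smooth rational curves on a surface is connected and has
$\chi(\cO)=1$, so it satisfies the hypotheses of Corollary~\ref{cor3}. The
projective structure on a moduli space of rational curves on a surface
therefore extends holomorphically through all reduced degenerate curves. This
applies in particular to the projective structures underlying Hitchin's
Einstein--Weyl spaces \cite{Hitchin}.

The remaining examples show that the results are sharp. The first uses the
classical ruled surface construction (compare \cite{Mumford,Ueda}).

\begin{corollary}\label{cor5}
For a compact complex space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $H^1(X,\cO_X)=0$;
\item[\rm(b)] whenever $X$ is embedded as a hypersurface in a complex space,
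the Douady space is smooth at $X$.
\end{enumerate}
If $X$ is a manifold, it suffices to consider embeddings in manifolds.
\end{corollary}
{\em Proof}. Theorem~\ref{th1} shows that (a) implies (b). Conversely, let
$c_{ij}$ be a 1-cocycle in $\cO_X$ for a covering $\{U_i\}$. Glue the products
$U_i\times\PP^1$ by $w_i=w_j/(1+c_{ij}w_j)$, and embed $X$ by $w_i=0$. The
normal bundle is trivial. By (b), its constant section is tangent to a family
over $\C[s]/(s^3)$. This family has equations $w_i=s+a_is^2$ with
$a_i\in\cO(U_i)$. The gluing gives $c_{ij}=a_j-a_i$, so the cocycle is a
coboundary. \,$\Box$

\medskip
The condition $H^0(X,\cO_X)=\C$ is needed for the projective structure to be
canonical. For $X=\{0,1\}\subset\C$ the space $M$ is a product of two discs,
and the germs of automorphisms of $Y$ along $X$ act on it by arbitrary changes
of coordinate in each factor. No projective structure is invariant under all of
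them, since a projective transformation is determined by its 2-jet.

The bound (\ref{bound}) is attained for all values $m=h^0(X,N)\geq1$ and
$q=h^1(X,\cO_X)\le m$. Let $C$ be a smooth compact curve of genus $q$, and let
$$
0\longrightarrow\cO_C\longrightarrow E\longrightarrow\cO_C^{\,m}\longrightarrow0
$$
be an extension whose connecting map $\C^m\to H^1(C,\cO_C)$ is surjective. Let
$Y$ be the bundle of hyperplanes in $E$. The section of $E$ given by $\cO_C$
defines a hypersurface $X=C\times\PP^{m-1}$ with $N=\cO(1)$. A nearby
hypersurface is defined by a non-zero map $L\to E$, where $L$ is a line bundle
of degree zero on $C$. Since $E$ is an extension of trivial bundles, $L$ is
trivial. Hence $\dim_{t_0}M=h^0(C,E)-1=m-q$.

For a hypersurface, $H^1(X,\cO_X)=0$ says that $N$ is infinitesimally rigid. It
is natural to ask whether rigidity of $N$ alone makes $M$ smooth in every
codimension. This is false in every codimension other than one.

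\begin{theorem}\label{th6}
For every $r\ge2$ there is a compact connected submanifold $X$ of codimension
$r$ in a complex manifold $Y$ such that $H^1(X,N\otimes N^*)=0$ and the Douady
space of $Y$ is singular at $X$.
\end{theorem}
{\em Proof}. First let $r=2$. On $\PP^1$, with homogeneous coordinates
$x_0,x_1$, consider
$$
E=\cO^2,\qquad G=\cO^2\oplus\cO(-2).
$$
Let $\Sigma=\PP(E)\times_{\PP^1}\PP(G)\subset\PP(E\otimes G)$ be the relative
Segre embedding, where $\PP$ now denotes the bundle of lines. Its normal bundle
is $T_E\otimes T_G$, the product of the relative tangent bundles of the two
factors. Define $s_\epsilon:E\otimes G\to\cO(2)$ by the matrix
$$
s_\epsilon=\begin{pmatrix}x_0x_1&x_0^2&x_1^4\\ \epsilon x_0^2&x_1^2&x_0^4\end{pmatrix}.
$$
The minors of $s_0$ are $x_0x_1^3$, $x_0^5x_1$ and $x_0^6-x_1^6$. So
$s_\epsilon$ has rank two everywhere for small $\epsilon$. The $\PP^4$-bundle
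$Y_\epsilon=\PP(\ker s_\epsilon)$ then meets $\Sigma$ transversally, in a
threefold $X_\epsilon$ which is the blow-up of $\PP(G)$ along a section. The
normal bundle of $X_\epsilon$ in $Y_\epsilon$ is
$N_\epsilon=(T_E\otimes T_G)|_{X_\epsilon}$. We take $X=X_0$ and $Y=Y_0$.

Since $T_E$ has rank one, $\End N_0$ is the pull-back of $\End T_G$. Blowing up
does not change its cohomology. On $\PP^2$ the only cohomology of $\End T$ is
$H^0=\C$. Therefore $H^1(X,\End N_0)=H^1(\PP^1,\cO)=0$.

Let $e_{ab}$, $a,b\in\{1,2\}$, be the basis of the summand $\cO^4$ of
$E\otimes G$. Let $\gamma_\epsilon$ be the automorphism of $E\otimes G$ which
sends $e_{21}$ to $e_{21}+\epsilon e_{12}$ and is the identity on the other
summands. Then $s_\epsilon=s_0\circ\gamma_\epsilon$. Hence the
$\gamma_\epsilon(X_\epsilon)$ form a deformation of $X$ inside $Y$. It suffices
to show that the dimension $h^0(N_\epsilon)$ of the tangent space of the Douady
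space jumps at $\epsilon=0$.

Let $\pi$ denote the projection to $\PP^1$, and write $\ad E=\End E/\cO$ and
$\ad G=\End G/\cO$. On $\Sigma$ there is an exact sequence
$$
0\to T_E(-1)\otimes T_G(-1)\otimes\pi^*\cO(-2)
\stackrel{s_\epsilon}{\longrightarrow}T_E\otimes T_G\to N_\epsilon\to0 .
$$
The first two terms have no higher direct images, so neither has $N_\epsilon$,
and we obtain
$$
0\to E\otimes G(-2)\longrightarrow\ad E\otimes\ad G\longrightarrow\pi_*N_\epsilon\to0 .
$$
The first map sends $\xi$ to the class of $\xi\otimes s_\epsilon$. It follows
that $h^0(N_\epsilon)-h^1(N_\epsilon)=24+10=34$, and that $H^1(N_\epsilon)$ is
the cokernel of the induced map on $H^1$.

The group $H^1(\ad E\otimes\ad G)$ has dimension six. It comes entirely from
the block $\Hom(\cO^2,\cO(-2))$ of $\End G$. Only the summand $\cO(-4)^2$ of
$E\otimes G(-2)$ maps to this block, and its $H^1$ also has dimension six. By
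Serre duality, an element of $H^1(\cO(-4)^2)$ is a pair $(\xi_1,\xi_2)$ of
linear functionals on binary quadratic forms. Its image is the pair of matrices
$$
\begin{pmatrix}\xi_1(x_0x_1)&\epsilon\,\xi_1(x_0^2)\\ \xi_2(x_0x_1)&\epsilon\,\xi_2(x_0^2)\end{pmatrix},
\qquad
\begin{pmatrix}\xi_1(x_0^2)&\xi_1(x_1^2)\\ \xi_2(x_0^2)&\xi_2(x_1^2)\end{pmatrix},
$$
each taken modulo scalar matrices. Both are scalar exactly when
$$
\xi_1(x_1^2)=\xi_2(x_0^2)=\xi_1(x_0x_1)=\xi_2(x_0x_1)=0,\qquad
\xi_1(x_0^2)=\xi_2(x_1^2),\qquad\epsilon\,\xi_1(x_0^2)=0 .
$$
The kernel, and hence the cokernel, has dimension one for $\epsilon=0$ and zero
otherwise. Thus $h^0(N_0)=35$, while $h^0(N_\epsilon)=34$ for small
$\epsilon\ne0$. The Douady space is singular at $X$.

For $r>2$, let $L=\cO(1,-1)$ on $X'=\PP^1\times\PP^1$, and let $Y'$ be the
total space of $L^{\oplus(r-2)}$. Consider $X\times X'\subset Y\times Y'$.
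Neither $L$ nor $L^*$ has any cohomology, and $H^1(\cO_{X\times X'})=0$. By the
K\"unneth formula the normal bundle is still infinitesimally rigid, and its
$h^0$ still jumps along the family $\gamma_\epsilon(X_\epsilon)\times X'$.
\,$\Box$

\end{document}
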